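\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wto}{\rightsquigarrow}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Perturbations of SPDEs with critical noise]{Compactness and perturbation theorems for stochastic evolution equations with critical noise}
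\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study perturbations of both coefficients in the equation
\[
dU(t)=A(t,U(t))\,dt+B(t,U(t))\,dW(t),\qquad U(0)=x,
\]
set in a Gelfand triple $V\subset H\subset V^*$ with compact embeddings. The coefficients are Lipschitz and strongly monotone, and $B$ may be of critical order, as gradient noise is.

We prove that every sequence of such equations with uniform constants has a subsequence whose solutions converge in law in $C([0,T];H)$, for all initial values, to the solutions of an equation of the same kind. In general the limit is driven by an additional Wiener process independent of $W$. The convergence holds in probability exactly when this additional noise is absent. Equations in divergence form have limits in divergence form, so the compactness theorem for $G$- and $H$-convergence extends to gradient noise. For periodic coefficients we compute the limit from a stochastic cell problem.

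For linear autonomous equations we bound the Wasserstein distance between the laws of the paths by a power of the distance between two resolvents, that of $A$ and that of the associated Lyapunov operator.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the stability of the stochastic evolution equation
\begin{equation}\label{SDE}\tag{SDE}
\left\{\begin{aligned}
dU(t)&=A(t,U(t))\,dt+B(t,U(t))\,dW(t),\quad t>0,\\
U(0)&=x,
\end{aligned}\right.
\end{equation}
under perturbations of $A$ and $B$. We work in a Gelfand triple $V\subset H\subset V^*$ with compact embeddings. The maps $A(t,\cdot):V\to V^*$ and $B(t,\cdot):V\to\cL_2(\ell^2,H)$ are Lipschitz and satisfy the strong monotonicity condition of Krylov and Rozovskii \cite{KR}; see Section \ref{ss:eq}. The model case is a parabolic equation in divergence form, with measurable coefficients, in which the noise acts on $\nabla U$.

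Our starting point is a theorem of Cox and Hausenblas \cite{CH}. For a semilinear equation in a \textsc{umd} space $X$ they bound the effect of perturbing the generator, measured in $L^p(\Omega;C([0,T];X))$, by the distance between the two resolvents. Their noise coefficient maps $X$ into the space of order $\theta_G>-\frac12$ in the scale of the generator. Gradient noise corresponds to $X=V$ and to the excluded value $\theta_G=-\frac12$, at which the noise scales like the diffusion.

At this value a new phenomenon appears. Consider, on the interval $(0,1)$ with Dirichlet conditions,
\begin{equation}\label{intro:ex}
dU_\eps=U_\eps''\,dt+\cos(2\pi y/\eps)\,U_\eps'\,dW^1+\sin(2\pi y/\eps)\,U_\eps'\,dW^2,
\end{equation}
where $y$ is the space variable. The generator is not perturbed at all, and the noise coefficients tend weakly to zero. Nevertheless $U_\eps$ does not approach the solution of the heat equation, and it does not converge in probability. We shall see that it converges in law to the solution of
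\[
dU=U''\,dt+(2-\sqrt3)^{1/2}\,U'\,d\widetilde W,
\]
where $\widetilde W$ is a Brownian motion independent of $W^1$ and $W^2$. This raises two questions. Which processes can arise as limits? And what replaces the resolvent distance?

Our main result, Theorem \ref{t:main}, answers the first question. Let $(A_n,B_n)$ be any sequence of coefficients with uniform constants. No convergence, periodicity or regularity is assumed. Then along a subsequence, and for every initial value, $(U_n,W)$ converges in law to $(U,W)$, where
\begin{equation}\label{intro:lim}
dU=A(t,U)\,dt+B^1(t,U)\,dW+B^2(t,U)\,d\widetilde W .
\end{equation}
Here $\widetilde W$ is a cylindrical Wiener process independent of $W$, and the coefficients are again deterministic, Lipschitz and strongly monotone. Thus a perturbation can create new noise, but it cannot create memory, jumps or random coefficients. The convergence holds in probability if and only if the last term in \eqref{intro:lim} vanishes (Corollary \ref{c:prob}). The theorem also applies to stable space discretisations, without any consistency assumption (Remark \ref{r:space}).

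If the perturbed equations are in divergence form, then so is the limit (Theorem \ref{t:local}). For periodic coefficients, linear or not, the whole family converges and the limit is given by a stochastic cell problem (Theorem \ref{t:per}).

Theorem \ref{t:rate} answers the second question for linear autonomous equations. Besides the resolvent of $A$ one needs the resolvent of the Lyapunov operator, which governs $\E[U\otimes U]$. Let $D$ be the sum of the two resolvent distances between a pair $(A,B)$ and its perturbation. Then the two solutions can be realised on one probability space in such a way that
\[
\|U-U_0\|_{L^2(\Omega;C([0,T];H))}\lesssim D^\theta\|x\|_V
\]
for some $\theta>0$. Conversely, convergence in law forces $D\to0$. This gives a Trotter--Kato theorem for critical noise (Corollary \ref{c:TK}). We make no claim that our exponent $\theta$ is optimal, and in contrast to \cite{CH} all results are in Hilbert spaces.

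For $B=0$, compactness theorems of this type go back to Spagnolo \cite{Spa} and Murat and Tartar \cite{MT}. See \cite{ZKO} for parabolic equations and \cite{Sva} for monotone ones. The stability theorems for stochastic equations that we know of start from a given limit. They assume resolvent convergence \cite{CH,KN} or convergence of monotone operators or their potentials \cite{Cio,GT}, and their noise is of lower order. Closest to Theorem \ref{t:main} is the work of Bechtel and Veraar \cite{BV}. For linear coercive pairs, under a symmetry condition on $A$, they prove higher integrability in time and deduce tightness uniformly over all such pairs. Our Lemma \ref{l:high} is a nonlinear version of this. What Theorem \ref{t:main} adds is the description of all the limit points.

Homogenisation of stochastic equations with noise of lower order is treated in \cite{Ben,Ich,Wou}, among others. That a limit may need new Wiener processes is familiar from averaging in time \cite{Kha}; in \eqref{intro:ex} the coefficients do not depend on time. High-frequency transport noise can also have a deterministic limit \cite{Gal}. The principle that one- and two-point motions determine the limit comes from the theory of stochastic flows \cite{Kun}, but no flow is available for the equations considered here. To our knowledge there is no earlier $G$- or $H$-compactness theorem for equations with gradient noise.

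The proof of Theorem \ref{t:main} adapts Tartar's method of oscillating test functions. As test functions we use the solutions of the $n$th equation started from a fixed vector and run for a short time $\tau$. Their mean drifts and the covariances of their noise terms define the limit, when first $n\to\infty$ and then $\tau\to0$. The key estimate is \eqref{eq:corr}. It shows that on a short interval $U_n$ is close in the norm of $V$ to such a test function, although $U_n$ itself has no compactness in that norm.

Section \ref{s:prel} contains the setting and the a priori estimates. The compactness theorem is proved in Section \ref{s:comp}. Section \ref{s:div} treats equations in divergence form, and Section \ref{s:rate} contains the perturbation estimate.

\subsection*{Notation}
All spaces are real and separable. The norms of $H$, $V$ and $V^*$ are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_*$, and $\lb\cdot,\cdot\rb$ is the duality between $V^*$ and $V$. We also use $|\cdot|$ for the norms of $\R^d$ and $\ell^2$. The Hilbert--Schmidt and trace norms are $\|\cdot\|_2$ and $\|\cdot\|_1$. The unit vectors of $\ell^2$ are $\iota_k$. We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the structural constants $\kappa,\omega,\Lambda$ below, on the time horizon and on fixed test functions, but never on $n$ or $\tau$.

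\section{Preliminaries}\label{s:prel}

\subsection{The equation}\label{ss:eq}
Let $V$ and $H$ be infinite-dimensional Hilbert spaces. We assume that $V$ is densely and compactly embedded in $H$, with $|v|\le\|v\|$. There is an orthonormal basis $(e_k)$ of $H$ that is orthogonal in $V$, with $\mu_k:=\|e_k\|^2\uparrow\infty$. Let $P_m$ be the projection onto the span of $e_1,\dots,e_m$, and let $Q_m=I-P_m$. Then $|Q_mv|^2\le\mu_m^{-1}\|v\|^2$.

\begin{definition}
Let $\kappa,\Lambda>0$ and $\omega\ge0$, and let $K$ be a Hilbert space, called the noise space. Two maps $A:[0,\infty)\times V\to V^*$ and $B:[0,\infty)\times V\to\cL_2(K,H)$, Borel in $t$, form a \emph{pair of class} $(\kappa,\omega,\Lambda)$ if the following holds for all $t,u,v$, with $\Delta A=A(t,u)-A(t,v)$ and $\Delta B=B(t,u)-B(t,v)$:
\begin{gather}
\|A(t,0)\|_*^2+\|B(t,0)\|_2^2\le\Lambda^2,\qquad \|\Delta A\|_*^2+\|\Delta B\|_2^2\le\Lambda^2\|u-v\|^2,\tag{L}\label{L}\\
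2\lb\Delta A,u-v\rb+\|\Delta B\|_2^2\le-\kappa\|u-v\|^2+\omega|u-v|^2.\tag{M}\label{M}
\end{gather}
\end{definition}

We recall the following facts from \cite{KR} and \cite[Chapter 4]{LR}. Let $W$ be a cylindrical Wiener process on $K$ with respect to a filtration $(\cF_t)$, and let $x\in L^2(\Omega,\cF_s;H)$. There is a unique continuous adapted $H$-valued process $U$ on $[s,\infty)$, with $U(s)=x$ and $U\in L^2(\Omega\times(s,T);V)$ for all $T$, that solves the equation in $V^*$. It is a measurable function of $x$ and of the increments of $W$ after time $s$. Moreover, suppose that $dY=\alpha\,dt+\beta\,dW$, where $Y$, $\alpha$ and $\beta$ are square integrable with values in $V$, $V^*$ and $\cL_2(K,H)$. Then It\^o's formula holds:
\[
d|Y|^2=\big(2\lb\alpha,Y\rb+\|\beta\|_2^2\big)\,dt+2(Y,\beta\,dW).
\]

We also use the representation theorem \cite[Theorem 8.2]{DPZ}. It concerns a continuous square integrable martingale in a Hilbert space, starting at $0$, whose quadratic variation is $\int_0^t\Phi\Phi^*\,ds$ for a predictable $\Phi$ with values in the Hilbert--Schmidt operators on $K$. On an extension of the probability space, such a martingale equals $\int_0^t\Phi\,dW_K$ for a cylindrical Wiener process $W_K$ on $K$.

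\subsection{A priori estimates}
In this subsection $(A,B)$ is of class $(\kappa,\omega,\Lambda)$. The exponents $p_0$ and $p$ below depend only on these three constants.

\begin{lemma}\label{l:short}
There is $p_0\in(2,3]$ with the following property. Let $Y$ be a solution started at time $s$, in which case we put $c=1$, or the difference of two such solutions, in which case we put $c=0$. Let $v$ be an $\cF_s$-measurable random element of $V$. Then for $0<\tau\le T$ and $2\le p\le p_0$,
\begin{align}
\E\sup_{s\le t\le s+\tau}|Y(t)-v|^p&\lesssim\E|Y(s)-v|^p+\tau^{p/2}\,\E(c+\|v\|)^p,\label{eq:s1}\\
\E\int_s^{s+\tau}\|Y\|^2\,dt&\lesssim\E|Y(s)-v|^2+\tau\,\E(c+\|v\|)^2.\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
Write $dY=\alpha\,dt+\beta\,dW$. By \eqref{L} and \eqref{M} we have $\|\alpha\|_*+\|\beta\|_2\lesssim c+\|Y\|$ and
\[
2\lb\alpha,Y\rb+\|\beta\|_2^2\le-\tfrac\kappa2\|Y\|^2+\omega|Y|^2+Cc .
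\]
Put $Z=Y-v$ and $R=c+\|v\|$. It\^o's formula for $|Z|^2$ contains the further term $-2\lb\alpha,v\rb$, which is at most $\frac\kappa4\|Y\|^2+CR^2$. Hence
\begin{equation}\label{eq:basic}
d|Z|^2+\tfrac\kappa4\|Y\|^2\,dt\le(\omega|Y|^2+CR^2)\,dt+2(Z,\beta\,dW).
\end{equation}
In passing to $|Z|^p$ one picks up a term bounded by $\frac12p(p-2)|Z|^{p-2}\|\beta\|_2^2$. If $p_0$ is close to $2$, its part containing $\|Y\|^2$ is absorbed on the left. We also have $|Y|\le|Z|+R$ and $|Z|^{p-2}R^2\le\tau^{-1}|Z|^p+\tau^{p/2-1}R^p$. Therefore
\[
d|Z|^p+\tfrac\kappa8|Z|^{p-2}\|Y\|^2\,dt\le C\big(\tau^{-1}|Z|^p+\tau^{p/2-1}R^p\big)\,dt+dN
\]
for a local martingale $N$. By localisation and Gronwall's lemma, both $\sup_t\E|Z(t)|^p$ and $\E\int_s^{s+\tau}|Z|^{p-2}(c+\|Y\|^2)\,dt$ are bounded by the right-hand side of \eqref{eq:s1}. For $p=2$ this gives \eqref{eq:s2}. The quadratic variation of $N$ is at most $C\sup|Z|^p\int|Z|^{p-2}(c+\|Y\|^2)\,dt$. So \eqref{eq:s1} follows from the Burkholder--Davis--Gundy inequality and Young's inequality.
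\end{proof}

Taking $v=0$ we obtain the usual moment bounds, and we see that $x\mapsto U$ is Lipschitz from $H$ to $L^2(\Omega;C([0,T];H))$. The next lemma is proved by Gehring's argument \cite{Geh}, with excursions of $\|U\|$ in place of cubes.

\begin{lemma}\label{l:high}
There is $p\in(2,p_0]$ such that for $x\in V$, $\tau\in(0,1]$ and $m\in\N$,
\begin{align}
\E\int_0^T\|U\|^p\,dt&\lesssim1+\|x\|^p,\label{eq:h1}\\
\E\sup_{s,t\le T,\ |t-s|\le\tau}|U(t)-U(s)|^p&\lesssim\tau^{p/2-1}(1+\|x\|^p),\label{eq:h2}\\
\E\sup_{t\le T}|Q_mU(t)|^p&\lesssim\mu_m^{1-p/2}(1+\|x\|^p).\label{eq:h3}
\end{align}
If the pair is linear and $\omega=0$, the constants do not depend on $T$.
\end{lemma}

\begin{proof}
By \eqref{L} and \eqref{M}, the Galerkin approximations in $P_mH$ converge to $U$ in $L^2(\Omega\times(0,T);V)$. They satisfy \eqref{eq:basic} for $v\in P_mH$. To prove \eqref{eq:h1} we may therefore assume that $g=\|U\|^2$ is continuous and has finite moments of all orders. Put $h=c+\omega|U|^2$, with $c=0$ if the pair is linear and $c=1$ otherwise.

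Fix $\lambda>g(0)$. Let $\sigma_1$ be the first time at which $g=\lambda$, let $\rho_1$ be the next time at which $g=\lambda/2$, let $\sigma_2$ be the next time at which $g=\lambda$, and so on, all truncated at $T$. Apply \eqref{eq:basic} on $[\sigma_i,\rho_i]$ with $v=U(\sigma_i)$. Since $Z(\sigma_i)=0$ and $\|v\|^2\le\lambda$, we get
\[
\E\int_{\sigma_i}^{\rho_i}g\,dt\le C\,\E\int_{\sigma_i}^{\rho_i}(\lambda+h)\,dt .
\]
These intervals cover $\{g>\lambda\}$, and $g\ge\lambda/2$ in their interiors. Hence
\[
\E\int_0^Tg\,1_{\{g>\lambda\}}\,dt\le C\,\E\int_0^T(\lambda+h)1_{\{g\ge\lambda/2\}}\,dt,
\]
with $C$ independent of $T$. Multiply by $\delta\lambda^{\delta-1}$, where $0<\delta<1$, and integrate over $\lambda>g(0)$. This yields
\[
\E\int_0^Tg^{1+\delta}\,dt\le g(0)^\delta\,\E\int_0^Tg\,dt+4C\delta\,\E\int_0^Tg^{1+\delta}\,dt+2C\,\E\int_0^Thg^\delta\,dt .
\]
Choose $\delta$ with $4C\delta\le\frac12$ and $p:=2+2\delta\le p_0$. Then \eqref{eq:h1} follows from Young's inequality and Lemma \ref{l:short}. In the linear case with $\omega=0$ we have $h=0$ and $\E\int_0^\infty g\,dt\le|x|^2/\kappa$, so the bound is independent of $T$.

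Next take $t_0=0$ and $t_j=r+(j-1)\tau$ for $j\ge1$. By \eqref{eq:h1} we can choose $r\in(0,\tau)$ such that $\tau\sum_{t_j\le T}\E(c+\|U(t_j)\|)^p\lesssim1+\|x\|^p$. Now \eqref{eq:s1} with $v=U(t_j)$ gives
\[
\sum_{t_j\le T}\E\sup_{t_j\le t\le t_{j+1}}|U(t)-U(t_j)|^p\lesssim\tau^{p/2-1}(1+\|x\|^p).
\]
This implies \eqref{eq:h2}. For \eqref{eq:h3} take $\tau=\mu_m^{-1}$ and use $|Q_mU(t)|\le|U(t)-U(t_j)|+\tau^{1/2}\|U(t_j)\|$.
\end{proof}

From now on $p$ denotes this exponent. By \eqref{eq:h2} and \eqref{eq:h3}, for fixed $x\in V$ the laws of the solutions of all equations of a given class form a tight family in $C([0,T];H)$.

\section{A compactness result}\label{s:comp}

In this section $(A_n,B_n)$ is a sequence of pairs of class $(\kappa,\omega,\Lambda)$ with noise space $\ell^2$, and $W=(W^k)_{k\ge1}$ is a cylindrical Wiener process on $\ell^2$.

\begin{theorem}\label{t:main}
There are a subsequence and a pair $(A,B)$ of class $(\kappa,\omega,\Lambda')$ with noise space $K=\ell^2\oplus\ell^2$, where $\Lambda'$ depends only on $\kappa,\omega,\Lambda$, such that the following holds.

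Let $T>0$ and $x_n\to x$ in $H$. Let $U_n$ solve \eqref{SDE} with coefficients $(A_n,B_n)$, noise $W$ and initial value $x_n$. Let $U$ solve \eqref{SDE} with coefficients $(A,B)$, initial value $x$ and noise $(W,\widetilde W)$, where $\widetilde W$ is an independent copy of $W$. Then along the subsequence
\[
(U_n,W)\to(U,W)\quad\text{in law in }C([0,T];H)\times C([0,T];\R)^\N .
\]
The convergence holds jointly for any finite number of initial values. If all $(A_n,B_n)$ are linear, or all are independent of $t$, then $(A,B)$ has the same property.
\end{theorem}

The limit is constructed from averages over short time intervals. For $s\ge0$ and $\tau\in(0,1]$ put
\[
\E_s^\tau f=\frac1\tau\,\E\int_s^{s+\tau}f(t)\,dt .
\]
Let $\cK$ be the Hilbert space of $\ell^2$-valued processes on $(s,s+\tau)$ with norm $(\E_s^\tau|f|^2)^{1/2}$. It contains $\ell^2$ as the subspace of constants. For $v\in V$ let $w_n^{s,v}$ be the solution of the $n$th equation started from $v$ at time $s$. Define $A_n^\tau(s,v)\in V^*$ and $B_n^\tau(s,v)\in\cL_2(\cK,H)$ by
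\[
A_n^\tau(s,v)=\E_s^\tau A_n(\cdot,w_n^{s,v}),\qquad B_n^\tau(s,v)^*h=B_n(\cdot,w_n^{s,v})^*h\quad(h\in H).
\]
Let $y=w_n^{s,v}-w_n^{s,v'}$ and $y_0=v-v'$. Lemma \ref{l:short} gives
\begin{equation}\label{eq:y}
\E\sup_{s\le t\le s+\tau}|y(t)-y_0|^2\lesssim\tau\|y_0\|^2,\qquad\E_s^\tau\|y\|^2\lesssim\|y_0\|^2,
\end{equation}
and also $\E_s^\tau\|w_n^{s,0}\|^2\lesssim1$. Hence $(A_n^\tau,B_n^\tau)$ satisfies \eqref{L} with a constant $\Lambda'$ independent of $n$ and $\tau$. The same lemma shows that $A_n^\tau(s,v)$ and the inner products in \eqref{eq:star} below are continuous in $s$.

Let $\tau_j\downarrow0$ be a sequence, and let $X_n^\tau$ be uniformly bounded measurable functions on $(0,\infty)$. We write $X_n^\tau\wto X$ if
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\Big|\int_0^\infty f\,(X_n^{\tau_j}-X)\,ds\Big|=0\quad\text{for all }f\in L^1(0,\infty).
\]
Linear inequalities pass to the limit almost everywhere. Bounded sets in $L^\infty$ are weak$^*$ sequentially relatively compact. So, given countably many such families, a diagonal argument provides a subsequence of $n$ and a sequence $\tau_j$ for which they all converge.

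The following proposition identifies the limit of the solutions. We prove it after the theorem.

\begin{proposition}\label{p:ident}
Let $(A,B)$ be a pair of some class, whose noise space $K$ contains $\ell^2$ as a closed subspace. Suppose that for some sequence $\tau_j\downarrow0$ and all $v,v',\phi\in V$, $h,h'\in H$ and $l,l'\in\ell^2$,
\begin{equation}\label{eq:star}
\begin{aligned}
\lb A_n^\tau(\cdot,v),\phi\rb&\wto\lb A(\cdot,v),\phi\rb,\\
\big(B_n^\tau(\cdot,v)^*h+l,\,B_n^\tau(\cdot,v')^*h'+l'\big)_\cK&\wto\big(B(\cdot,v)^*h+l,\,B(\cdot,v')^*h'+l'\big)_K .
\end{aligned}
\end{equation}
Then the convergence in Theorem \ref{t:main} holds along the whole sequence, with $U$ driven by a cylindrical Wiener process on $K$ whose restriction to $\ell^2$ is $W$.
\end{proposition}

By the uniform bound \eqref{L}, it suffices to check \eqref{eq:star} for $v,v'$ in a dense set, and for $\phi,h,h',l,l'$ in sets with dense span.

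\begin{proof}[Proof of Theorem \ref{t:main}]
We divide the proof into three parts.

\subsection*{Part 1: the coefficients}
Let $V_0$ be a countable dense $\mathbb Q$-linear subspace of $V$, and let $I$ be the disjoint union of $\N$ and $V_0\times\N$. Consider the vectors $\gamma_k=\iota_k$ and $\gamma_{(v,k)}=B_n^\tau(s,v)^*e_k$ in $\cK$. Choose the subsequence and $\tau_j$ so that
\[
\lb A_n^\tau(\cdot,v),e_k\rb\wto\alpha_{v,k},\qquad(\gamma_i,\gamma_{i'})_\cK\wto\Gamma(\cdot\,;i,i')
\]
for all $v\in V_0$, $k\in\N$ and $i,i'\in I$.

For almost every $t$ the kernel $\Gamma(t;\cdot,\cdot)$ is positive semidefinite and equals the identity on $\N\times\N$. By Bessel's inequality, $\gamma_i^1(t):=(\Gamma(t;i,k))_{k\in\N}$ belongs to $\ell^2$, and the kernel $\Gamma(t;i,i')-(\gamma_i^1(t),\gamma_{i'}^1(t))$ is positive semidefinite. Cholesky's algorithm writes the latter kernel as $(\gamma_i^2(t),\gamma_{i'}^2(t))$, with vectors $\gamma_i^2(t)\in\ell^2$ that are Borel in $t$. For $v\in V_0$ define
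\[
\lb A(t,v),e_k\rb=\alpha_{v,k}(t),\qquad B(t,v)^*e_k=\big(\gamma^1_{(v,k)}(t),\gamma^2_{(v,k)}(t)\big)\in K .
\]
The quantity $\|\Delta A\|_*^2+\|\Delta B\|_2^2$ is the supremum of
\[
2\lb\Delta A,\phi\rb-\|\phi\|^2+\sum_{k\le m}\|\Delta B^*e_k\|^2
\]
over $m\in\N$ and rational combinations $\phi$ of the $e_k$. So on $V_0$ condition \eqref{L} is a countable family of linear inequalities in $\alpha$ and $\Gamma$, and it passes to the limit. Thus for almost every $t$ the maps $A(t,\cdot)$ and $B(t,\cdot)$ extend to $V$ and satisfy \eqref{L} with constant $\Lambda'$. By construction \eqref{eq:star} holds.

\subsection*{Part 2: monotonicity}
Fix $v,v'\in V_0$, and let $y,y_0$ be as in \eqref{eq:y}. The symbol $\Delta$ denotes the difference between the quantities belonging to $v$ and to $v'$. All error terms below are uniform in $n$ and $s$.

For $\phi\in V$, the drift part of $(y(s+\tau)-y_0,\phi)$ is $O(\tau)$ in $L^2(\Omega)$. By the It\^o isometry,
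\begin{equation}\label{eq:iso}
\tau^{-1}\E\,(y(s+\tau)-y_0,\phi)^2=\|(\Delta B_n^\tau)^*\phi\|_\cK^2+O(\sqrt\tau).
\end{equation}
On the other hand, It\^o's formula and \eqref{M} give
\[
\tau^{-1}\E|y(s+\tau)-y_0|^2\le\E_s^\tau\big(-\kappa\|y\|^2+\omega|y|^2\big)-2\lb\Delta A_n^\tau,y_0\rb .
\]
By \eqref{eq:y} we have $\E_s^\tau|y|^2=|y_0|^2+O(\sqrt\tau)$. For fixed $m$ we also have $\E_s^\tau\|y\|^2\ge\E_s^\tau\|P_my\|^2=\|P_my_0\|^2+O(\sqrt\tau)$. Using \eqref{eq:iso} with $\phi=e_1,\dots,e_m$ we obtain
\[
2\lb\Delta A_n^\tau,y_0\rb+\sum_{k\le m}\|(\Delta B_n^\tau)^*e_k\|_\cK^2\le-\kappa\|P_my_0\|^2+\omega|y_0|^2+O(\sqrt\tau).
\]
Pass to the limit and then let $m\to\infty$. This proves \eqref{M} for almost every $t$, first on $V_0$ and then on $V$. At the exceptional times we redefine $(A,B)$ to be its value at one fixed non-exceptional time.

\subsection*{Part 3: conclusion}
Proposition \ref{p:ident} gives the convergence. If the pairs $(A_n,B_n)$ are linear, then $A_n^\tau$ and $B_n^\tau$ are linear in $v$. Identities such as $\|(B(v+v')-B(v)-B(v'))^*e_k\|^2=0$ are linear in $\Gamma$, so $A$ and $B$ are linear too. If the pairs are independent of $t$, then so are $\alpha$ and $\Gamma$, and hence $A$ and $B$.
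\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ident}]
Several copies of an equation, driven by the same noise, form an equation of the same kind on a product space, and \eqref{eq:star} carries over to the product. So it suffices to treat one initial value. By the Lipschitz dependence on the initial value we may assume that $x_n=x\in V$.

By tightness we may pass to a subsequence along which $(U_n,W)$ converges in law, on $[0,T+1]$, to some $(U,W)$. We have to identify this law. By \eqref{eq:h1} and lower semicontinuity, $\E\int_0^T\|U\|^2\,dt<\infty$. Therefore
\[
\eta_M:=\Big(\E\int_0^T\|Q_MU\|^2\,dt\Big)^{1/2}\to0\quad\text{as }M\to\infty .
\]

\subsection*{Part 1: comparison with the test functions}
Fix $M$. Let $w_n^s$ be the solution of the $n$th equation started at time $s$ from $P_MU_n(s)$. We claim that for every $\tau\in(0,1]$,
\begin{equation}\label{eq:corr}
\limsup_{n\to\infty}\int_0^T\E_s^\tau\|U_n-w_n^s\|^2\,ds\lesssim\eta_M^2,
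\end{equation}
with a constant independent of $M$ and $\tau$.

Let $N>M$, and apply \eqref{eq:s2} with $Y=U_n-w_n^s$ and $v=(P_N-P_M)U_n(s)$. Since $Y(s)-v=Q_NU_n(s)$, we find
\[
\E_s^\tau\|U_n-w_n^s\|^2\lesssim(\tau\mu_N)^{-1}\E\|U_n(s)\|^2+\E\|(P_N-P_M)U_n(s)\|^2 .
\]
Integrate over $s$. The first term contributes at most $C(\tau\mu_N)^{-1}$. The second involves only finitely many coordinates, and $\E\sup_t|U_n(t)|^p$ is bounded. So its integral converges to $\E\int_0^T\|(P_N-P_M)U\|^2\,ds\le\eta_M^2$. Letting $N\to\infty$ proves \eqref{eq:corr}.

\subsection*{Part 2: the martingale problem}
Fix $m\in\N$ and $\Psi\in C_c^\infty(\R^{2m})$. Put
\[
z_n=\big((U_n,e_1),\dots,(U_n,e_m),W^1,\dots,W^m\big),
\]
and define $z$ in the same way from $(U,W)$. Let $\alpha\in V^*$, and let $\beta$ be a Hilbert--Schmidt operator into $H$ from a space containing $\ell^2$. Put $c_i=\beta^*e_i$ and $c_{m+i}=\iota_i$ for $i\le m$, and
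\[
L(z;\alpha,\beta)=\sum_{i\le m}\partial_i\Psi(z)\lb\alpha,e_i\rb+\frac12\sum_{i,k\le2m}\partial_i\partial_k\Psi(z)\,(c_i,c_k).
\]
Let $0\le t_0<t_1\le T$, and let $\Theta$ be a bounded continuous function of the paths up to time $t_0$. Write $\Theta_n=\Theta(U_n,W)$. By It\^o's formula, $\E[\Theta_n(\Psi(z_n(t_1))-\Psi(z_n(t_0)))]$ equals
\[
I_n:=\E\Big[\Theta_n\int_{t_0}^{t_1}L\big(z_n(r);A_n(r,U_n(r)),B_n(r,U_n(r))\big)\,dr\Big].
\]
The integrand is bounded by $C(1+\|U_n(r)\|^2)$. We modify $I_n$ in three steps.
\begin{enumerate}
\item Replace $\int_{t_0}^{t_1}dr$ by $\int_{t_0}^{t_1}ds\,\frac1\tau\int_s^{s+\tau}dr$. This affects only two intervals of length $\tau$, so by \eqref{eq:h1} the error is $O(\tau^{1-2/p})$.
\item Replace $z_n(r)$ by $z_n(s)$. By H\"older's inequality, \eqref{eq:h1} and \eqref{eq:h2}, the error tends to $0$ as $\tau\to0$, uniformly in $n$.
\item Replace $U_n(r)$ by $w_n^s(r)$ in the arguments of $A_n$ and $B_n$. The integrand changes by at most $C\|U_n-w_n^s\|(1+\|U_n\|+\|U_n-w_n^s\|)$. By \eqref{eq:corr}, the upper limit of the error as $n\to\infty$ is at most $C(\eta_M+\eta_M^2)$.
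\end{enumerate}
Now condition on $\cF_s$. The increments of $W$ after time $s$ are independent of $\cF_s$, and $L$ is linear in the numbers $\lb\alpha,e_i\rb$ and $(c_i,c_k)$. So the modified expression equals $\E[\Theta_nJ_n^\tau(U_n,W)]$, where
\[
J_n^\tau(U_n,W)=\int_{t_0}^{t_1}L\big(z_n(s);A_n^\tau(s,P_MU_n(s)),B_n^\tau(s,P_MU_n(s))\big)\,ds .
\]
Define $J$ by the same formula with $(A,B)$ in place of $(A_n^\tau,B_n^\tau)$.

By \eqref{L}, the functionals $J_n^\tau$ and $J$ are equicontinuous on the path space, and they are bounded by $C_M(1+\sup_t|u(t)|^2)$ at a path $u$. For a fixed continuous path, approximation by step functions and \eqref{eq:star} show that $\lim_j\limsup_n|J_n^{\tau_j}-J|=0$. By equicontinuity this holds uniformly on compact sets of paths. Tightness and the bound on $\E\sup_t|U_n(t)|^p$ now give
\[
\limsup_{n\to\infty}\big|I_n-\E[\Theta J(U,W)]\big|\lesssim\eta_M+\eta_M^2 .
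\]
Finally, removing $P_M$ from $J(U,W)$ costs at most $C\eta_M$ in $L^1(\Omega)$. Letting $M\to\infty$, we conclude that
\[
\Psi(z(t))-\int_0^tL\big(z(s);A(s,U(s)),B(s,U(s))\big)\,ds
\]
is a martingale in the filtration generated by $(U,W)$.

\subsection*{Part 3: the limit equation}
Put $\mathcal M(t)=U(t)-x-\int_0^tA(s,U)\,ds$. By Part 2, the processes $\lb\mathcal M,e_i\rb$ and $W^k$ are continuous local martingales. Their covariations are the time integrals of the inner products in $K$ of the vectors $B(s,U)^*e_i$ and $\iota_k$. Since $\E\int_0^T\|B(s,U)\|_2^2\,ds<\infty$, the process $(\mathcal M,(2^{-k}W^k)_k)$ is a square integrable martingale in $H\oplus\ell^2$.

The representation theorem gives a cylindrical Wiener process $W_K$ on $K$ such that $\mathcal M=\int B(s,U)\,dW_K$ and $W^k=W_K\iota_k$. Thus $U$ solves the limit equation, and the restriction of $W_K$ to $\ell^2$ is $W$. The solution is a measurable function of $W_K$, so the law of $(U,W)$ is uniquely determined. Hence the whole sequence converges.
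\end{proof}

Write $B=(B^1,B^2)$ for the two components of $B$, as in \eqref{intro:lim}.

\begin{corollary}\label{c:prob}
Along the subsequence of Theorem \ref{t:main}, $U_n$ converges in probability in $C([0,T];H)$ if and only if $B^2(t,U(t))=0$ almost everywhere on $\Omega\times(0,T)$.
\end{corollary}

\begin{proof}
Suppose that $B^2(t,U)=0$. Then $U$ solves the equation with coefficients $(A,B^1)$, which also satisfy \eqref{L} and \eqref{M}. So $U=F(W)$ for a measurable map $F$. Approximating $F$ in probability by continuous maps, we see that $(U_n,F(W))\to(F(W),F(W))$ in law. Hence $U_n\to F(W)$ in probability.

Conversely, if $U_n$ converges in probability, then $U$ is a function of $W$. By the equation, so is $N=\int_0^TB^2(t,U)\,d\widetilde W$. As $\widetilde W$ is independent of $W$, we get $N=\E[N\,|\,W]=0$. The It\^o isometry gives $B^2(t,U)=0$.
\end{proof}

\begin{remark}[Space approximations]\label{r:space}
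Let $V_n\subset V$ be finite-dimensional subspaces. Suppose that the $H$-orthogonal projections $\Pi_n$ onto $V_n$ are uniformly bounded on $V$ and converge strongly to the identity on $H$. Let $(A_n,B_n)$ be pairs on $V_n$ that satisfy \eqref{L} and \eqref{M} uniformly, with the dual norm taken over $V_n$. Extend them to $V$ by $\widehat B_n(t,v)=B_n(t,\Pi_nv)$ and
\[
\lb\widehat A_n(t,v),\phi\rb=(A_n(t,\Pi_nv),\Pi_n\phi)-(v-\Pi_nv,\phi-\Pi_n\phi)_V .
\]
The extended pairs belong to one class, and their solutions starting from $\Pi_nx$ are the discrete solutions. So every such discretisation converges in law, along a subsequence, to an equation of the form \eqref{intro:lim}.
\end{remark}

\section{Equations in divergence form}\label{s:div}

Let $\cO\subset\R^d$ be bounded and open, and take $H=L^2(\cO)$ and $V=H_0^1(\cO)$. In this section $x$ denotes the space variable. Put $\mathrm Dv=(v,\nabla v)$, so that $\|v\|=\|\mathrm Dv\|_{L^2}$. We identify $\cL_2(K,H)$ with $L^2(\cO;K)$.

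\subsection{Locality of the limit}
Consider Borel functions $a(t,x,z)\in\R^{1+d}$ and $b(t,x,z)\in K$ of $z=(z_0,\dots,z_d)\in\R^{1+d}$. We say that $(a,b)$ is of class $(\kappa,\omega,\Lambda)$ if $\int_\cO(|a(t,x,0)|^2+|b(t,x,0)|^2)\,dx\le\Lambda^2$ for all $t$, and if the differences at two points $z,z'$ satisfy
\begin{equation}\label{eq:pt}
|\Delta a|^2+|\Delta b|^2\le\Lambda^2|\Delta z|^2,\qquad2\Delta a\cdot\Delta z-|\Delta b|^2\ge\kappa|\Delta z|^2-\omega|\Delta z_0|^2 .
\end{equation}
Then
\begin{equation}\label{eq:AB}
\lb A(t,v),\phi\rb=-\int_\cO a(t,x,\mathrm Dv)\cdot\mathrm D\phi\,dx,\qquad B(t,v)=b(t,\cdot,\mathrm Dv)
\end{equation}
defines a pair of the same class. With $a=(a^0,a')$, equation \eqref{SDE} reads
\[
dU=\big[\Div a'(t,x,U,\nabla U)-a^0(t,x,U,\nabla U)\big]\,dt+b(t,x,U,\nabla U)\,dW .
\]

\begin{theorem}\label{t:local}
Suppose that the pairs $(A_n,B_n)$ are given by \eqref{eq:AB}, with $(a_n,b_n)$ of class $(\kappa,\omega,\Lambda)$. Then the subsequence in Theorem \ref{t:main} can be chosen so that $(A,B)$ is given by \eqref{eq:AB}, with $(a,b)$ of class $(\kappa,\omega,\Lambda'')$. The constant $\Lambda''$ depends only on $\kappa,\omega,\Lambda$.
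\end{theorem}

\begin{proof}
Choose $V_0\subset C_c^\infty(\cO)$ such that, in addition to the earlier requirements, $\{\mathrm Dv(x):v\in V_0\}$ is dense in $\R^{1+d}$ for every $x\in\cO$. The fluxes
\[
\sigma_n^\tau(s,v)=\E_s^\tau a_n(\cdot,\cdot,\mathrm Dw_n^{s,v})
\]
are bounded in $L^2(\cO;\R^{1+d})$ and Lipschitz in $v$, uniformly in $n$, $\tau$ and $s$. We include them in the diagonal argument. Then $(\sigma_n^\tau(\cdot,v),f)\wto(\sigma(\cdot,v),f)$ for all $f\in L^2(\cO;\R^{1+d})$, and $\lb A(t,v),\phi\rb=-(\sigma(t,v),\mathrm D\phi)$. We regard $B(t,v)$ as a $K$-valued function on $\cO$.

Fix $v,v'\in V_0$ and $\zeta\in C_c^\infty(\cO)$. Let $y,y_0$ be as in \eqref{eq:y}, and put $G=\E_s^\tau\int\zeta^2|\mathrm Dy|^2\,dx$. We apply It\^o's formula to $|\zeta(y-y_0)|^2$. By \eqref{eq:y}, the term in which the derivative falls on $\zeta^2$ is $O(\sqrt\tau)$. Hence
\begin{align*}
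\tau^{-1}\E|\zeta(y(s+\tau)-y_0)|^2={}&\E_s^\tau\int\zeta^2\big(|\Delta b_n|^2-2\Delta a_n\cdot\mathrm Dy\big)\,dx\\
&+2\int\zeta^2\Delta\sigma_n^\tau\cdot\mathrm Dy_0\,dx+O(\sqrt\tau).
\end{align*}
Put $S=\sum_{k\le m}\|(\Delta B_n^\tau)^*(\zeta e_k)\|_\cK^2$. By \eqref{eq:iso} with $\phi=\zeta e_k$, and by \eqref{eq:pt},
\begin{equation}\label{eq:loc}
S+\kappa G\le\int\zeta^2\big(2\Delta\sigma_n^\tau\cdot\mathrm Dy_0+\omega y_0^2\big)\,dx+O(\sqrt\tau).
\end{equation}

We have two lower bounds for $G$. The function $\bar y=\E_s^\tau y$ is bounded in $V$, and $|\bar y-y_0|=O(\sqrt\tau)$. So $\bar y\to y_0$ weakly in $V$ as $\tau\to0$, uniformly in $n$ and $s$. By Jensen's inequality,
\[
G\ge\int\zeta^2|\mathrm D\bar y|^2\,dx\ge\int\zeta^2|\mathrm Dy_0|^2\,dx-o(1).
\]
Secondly, the Lipschitz bound in \eqref{eq:pt} gives, for every $f\in L^2(\cO;\R^{1+d})$,
\[
\Lambda^2G\ge\|\zeta\Delta\sigma_n^\tau\|_{L^2}^2+S\ge2(\zeta\Delta\sigma_n^\tau,f)-\|f\|_{L^2}^2+S .
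\]
Insert each of these bounds in \eqref{eq:loc} and pass to the limit. Then take the supremum over $m$ and over a countable dense set of $f$, noting that $\sum_k\|\Delta B^*(\zeta e_k)\|_K^2=\int\zeta^2|\Delta B|^2\,dx$. Finally let $\zeta$ run through a countable dense family. We obtain, for almost every $(t,x)$,
\[
2\Delta\sigma\cdot\mathrm Dy_0-|\Delta B|^2+\omega y_0^2\ge\kappa\max\big\{|\mathrm Dy_0|^2,\ \Lambda^{-2}(|\Delta\sigma|^2+|\Delta B|^2)\big\}.
\]
By Young's inequality this implies $|\Delta\sigma|^2+|\Delta B|^2\le C|\mathrm Dv-\mathrm Dv'|^2$.

The exceptional null set can be chosen independently of $v,v'\in V_0$. Outside it, the formulas
\[
a(t,x,\mathrm Dv(x))=\sigma(t,v)(x),\qquad b(t,x,\mathrm Dv(x))=B(t,v)(x)\qquad(v\in V_0)
\]
define Lipschitz functions on a dense subset of $\R^{1+d}$. Their continuous extensions are measurable in $(t,x)$ and satisfy \eqref{eq:pt} with a new constant in place of $\Lambda$. On the null set put $a=\kappa z/2$ and $b=0$. The bound at $z=0$ follows from the bounds on $\sigma(t,0)$ and $B(t,0)$. Now \eqref{eq:AB} holds for $v\in V_0$, and by continuity for all $v\in V$.
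\end{proof}

\subsection{Periodic coefficients}
Let $\T^d=\R^d/\mathbb Z^d$. Let $a:\T^d\times\R^d\to\R^d$ and $b:\T^d\times\R^d\to\ell^2$ be Borel functions, with $a(\cdot,0)$ and $b(\cdot,0)$ bounded, such that
\begin{equation}\label{eq:per}
|\Delta a|^2+|\Delta b|^2\le\Lambda^2|\Delta\xi|^2,\qquad2\Delta a\cdot\Delta\xi-|\Delta b|^2\ge\kappa|\Delta\xi|^2 .
\end{equation}
For $\eps\in(0,1]$ the equations
\begin{equation}\label{eq:Ueps}
dU_\eps=\Div a(x/\eps,\nabla U_\eps)\,dt+b(x/\eps,\nabla U_\eps)\,dW
\end{equation}
on $\cO$ belong to one class. The cell problem for $\xi\in\R^d$ is the following equation on $\T^d$:
\begin{equation}\label{eq:cell}
d\chi=\Div a(y,\xi+\nabla\chi)\,dt+b(y,\xi+\nabla\chi)\,dW .
\end{equation}

The mean-free part of $\chi$ solves an equation that satisfies \eqref{M} with $\omega=0$. By Poincar\'e's inequality its solutions are bounded in mean square, and any two of them approach each other exponentially fast. Extend $W$ to negative times, start from $0$ at time $-m$, and let $m\to\infty$. The limits $\chi^\xi$ are mean-free and jointly stationary. Let $K$ be the space of square integrable $\ell^2$-valued functionals of the two-sided process $W$, with $\ell^2\subset K$ as the constants. Define
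\[
\bar a(\xi)=\E\int_{\T^d}a(y,\xi+\nabla\chi^\xi(0))\,dy,\qquad\bar b(\xi)=\int_{\T^d}b(y,\xi+\nabla\chi^\xi(0))\,dy\in K .
\]
Note that there is no expectation in the definition of $\bar b$.

\begin{theorem}\label{t:per}
For every initial value in $L^2(\cO)$, $(U_\eps,W)$ converges in law to $(U,W)$ as $\eps\to0$, in the sense of Theorem \ref{t:main}. Here $U$ solves
\[
dU=\Div\bar a(\nabla U)\,dt+\bar b^1(\nabla U)\,dW+\bar b^2(\nabla U)\,d\widetilde W,
\]
where $\bar b^1(\xi)=\E\,\bar b(\xi)$, $\bar b^2(\xi)=\bar b(\xi)-\E\,\bar b(\xi)$, and $\widetilde W$ is a cylindrical Wiener process on $K\ominus\ell^2$ independent of $W$.
\end{theorem}

\begin{proof}
It\^o's formula for $|\chi^\xi-\chi^{\xi'}|^2$ and stationarity give
\[
2\Delta\bar a\cdot\Delta\xi-\|\Delta\bar b\|_K^2=\E\int_{\T^d}\big(2\Delta a\cdot(\Delta\xi+\nabla\Delta\chi)-|\Delta b|^2\big)\,dy .
\]
By \eqref{eq:per} and Jensen's inequality, the right-hand side is at least $\kappa|\Delta\xi|^2$ and at least $\kappa\Lambda^{-2}(|\Delta\bar a|^2+\|\Delta\bar b\|_K^2)$. So $(\bar a,\bar b)$ satisfies \eqref{eq:per} with a new constant $\Lambda$. It remains to verify \eqref{eq:star} along an arbitrary sequence $\eps\to0$.

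We may take $v$ continuous and piecewise affine with compact support. Up to a null set, $\cO$ is then a finite union of disjoint open sets on each of which $v$ is affine. Smooth functions with compact support in one of these sets have dense span in $L^2(\cO)$. So fix such a set $O$, let $\xi$ be the value of $\nabla v$ on $O$, and let $h\in C_c^\infty(O)$.

Let $w$ solve \eqref{eq:Ueps} with $w(s)=v$. Let $\chi$ solve \eqref{eq:cell} with $\chi(0)=0$ and noise $r\mapsto\eps^{-1}(W(s+\eps^2r)-W(s))$. The function
\[
\hat w(t,x)=v(x)+\eps\chi\big((t-s)/\eps^2,x/\eps\big)
\]
solves \eqref{eq:Ueps} locally in $O$, and $\hat w(s)=v$. It\^o's formula gives $\E\|\chi(r)\|_{L^2(\T^d)}^2\lesssim r$. Together with \eqref{eq:s1} this shows that $\E\int_O|w(t)-\hat w(t)|^2\,dx\lesssim\tau$ for $s\le t\le s+\tau$. Choose $\zeta\in C_c^\infty(O)$ equal to $1$ on the support of $h$. It\^o's formula for $|\zeta(w-\hat w)|^2$, \eqref{eq:per} and Young's inequality give
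\[
\E_s^\tau\int\zeta^2|\nabla(w-\hat w)|^2\,dx\lesssim\E_s^\tau\int|\nabla\zeta|^2|w-\hat w|^2\,dx\lesssim\tau .
\]

Let $\chi^\xi$ be the stationary solution for the rescaled noise, extended independently to negative times. By \eqref{M} we have $\E\int_0^\infty\|\nabla(\chi-\chi^\xi)\|_{L^2}^2\,dr<\infty$. Moreover, for periodic $f$,
\[
\Big|\int h(x)f(x/\eps)\,dx-\int h\,dx\int_{\T^d}f\,dy\Big|\lesssim\eps\|f\|_{L^2(\T^d)} .
\]
Combining the last three estimates, we find that
\[
\int h\,b(x/\eps,\nabla w(t))\,dx=\int h\,dx\int_{\T^d}b\big(y,\xi+\nabla\chi^\xi((t-s)/\eps^2)\big)\,dy+\mathrm{err}(t),
\]
where $\|\mathrm{err}\|_\cK\lesssim\sqrt\tau+\eps/\sqrt\tau$. The processes $\chi^\xi$ are jointly stationary, so the second line of \eqref{eq:star} follows.

The same formula holds with $a$ in place of $b$. Taking expectations, we see that the fluxes $\E_s^\tau a(x/\eps,\nabla w)$, which are bounded in $L^2(\cO)$, converge weakly to $\bar a(\nabla v)$ when first $\eps\to0$ and then $\tau\to0$. This is the first line of \eqref{eq:star}.
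\end{proof}

\begin{example}\label{ex}
Let $d=1$, $a(y,\xi)=\xi$ and $b(y,\xi)=\beta\xi\,(\cos2\pi y,\sin2\pi y)$, where $0<\beta^2<2$. By linearity it suffices to consider $\xi=1$. Let $\rho_k$ be the Fourier coefficients of $1+\partial_y\chi^1$, and let $Z=\frac12(W^1-iW^2)$. Then $\rho_0=1$ and
\[
d\rho_k=-(2\pi k)^2\rho_k\,dt+2\pi ik\beta\,(\rho_{k-1}\,dZ+\rho_{k+1}\,d\bar Z).
\]
Stationarity gives $\E\rho_k=0$ for $k\ne0$, so $\bar b^1=0$. Also $\bar a(\xi)=\xi$.

Since $dZ\,dZ=0$ and $dZ\,d\bar Z=\frac12dt$, the numbers $m_k=\E|\rho_k|^2$ satisfy
\[
m_k=\tfrac14\beta^2(m_{k-1}+m_{k+1})\quad(k\ne0),\qquad m_0=1 .
\]
The only summable solution is $m_k=r^{|k|}$ with $r=\beta^{-2}(2-\sqrt{4-\beta^4})$. As $\|\bar b(1)\|_K^2=\beta^2m_1$, the limit equation is
\[
dU=U''\,dt+\big(2-\sqrt{4-\beta^4}\big)^{1/2}\,U'\,d\widetilde W,
\]
with a scalar Brownian motion $\widetilde W$ independent of $W$. The case $\beta=1$ is \eqref{intro:ex}. If the initial value is not zero, then by Corollary \ref{c:prob} there is no sequence $\eps\to0$ along which $U_\eps$ converges in probability. In particular, the second noise in Theorem \ref{t:main} cannot be omitted, even for linear autonomous equations.
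\end{example}

\section{A perturbation estimate}\label{s:rate}

We return to the abstract setting. In this section all pairs are linear, independent of $t$, and of class $(\kappa,0,\Lambda)$. The condition $\omega=0$ is no restriction, since replacing $A$ by $A-\omega/2$ multiplies the solution by $e^{-\omega t/2}$. We assume that $\mu_m\ge c_0m^\gamma$ for some $c_0,\gamma>0$. For $V=H_0^1(\cO)$ this holds with $\gamma=2/d$.

Let $U_x$ be the solution with initial value $x$. Then $\E|U_x(t)|^2\le e^{-\kappa t}|x|^2$. The maps $x\mapsto\E U_x(t)$ and $x\otimes x'\mapsto\E[U_x(t)\otimes U_{x'}(t)]$ define exponentially stable contraction semigroups on $H$ and on the trace class, respectively. The first is generated by $A$. The generator of the second is formally the Lyapunov operator
\[
X\mapsto AX+XA^*+\sum_kB_kXB_k^*,
\]
where the $B_k$ are the components of $B$ in an orthonormal basis of the noise space. We denote the two resolvents by $R_\lambda$ and $\cR_\lambda$. Thus, for $\lambda\ge0$,
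\[
R_\lambda x=\int_0^\infty e^{-\lambda t}\,\E U_x(t)\,dt,\qquad\cR_\lambda(x\otimes x)=\int_0^\infty e^{-\lambda t}\,\E[U_x(t)\otimes U_x(t)]\,dt .
\]
Let $(A^0,B^0)$ be a second pair, possibly with another noise space, and mark the objects belonging to it by a superscript $0$. Put
\[
D=\sup_{\|x\|\le1}\Big(|(R_0-R_0^0)x|+\|(\cR_0-\cR_0^0)(x\otimes x)\|_1\Big).
\]
Let $\mathcal W_T(x)$ be the infimum of $\|U_x-U_x^0\|_{L^2(\Omega;C([0,T];H))}$ over all couplings of the two solutions.

\begin{theorem}\label{t:rate}
There is $\theta>0$, depending only on $\kappa$, $\Lambda$ and $\gamma$, such that for all $T>0$ and $x\in V$,
\begin{equation}\label{eq:rate}
\mathcal W_T(x)\le CD^\theta\|x\|,
\end{equation}
where $C$ depends only on $\kappa,\Lambda,c_0,\gamma$ and $T$. Conversely,
\begin{equation}\label{eq:conv}
D\le3T\sup_{\|x\|\le1}\mathcal W_T(x)+6\kappa^{-1}e^{-\kappa T/2}.
\end{equation}
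\end{theorem}

\begin{proof}
For \eqref{eq:conv}, split the integrals defining $R_0$ and $\cR_0$ at time $T$, and use $\|u\otimes u-u'\otimes u'\|_1\le|u-u'|(|u|+|u'|)$ together with the exponential decay.

For \eqref{eq:rate} we may assume that $\|x\|\le1$ and $D\le1$. We use Lindeberg's replacement method \cite{Tro}. The time steps will be exponentially distributed, so that the first two moments of a step are given by resolvents. Decreasing $p$ if necessary, we may assume that $(p-2)\Lambda^2\le\kappa$. It\^o's formula then gives $\E|U_h(t)|^p\le|h|^p$ for all $t$ and $h$, and likewise for $U^0$.

\subsection*{Part 1: one step}
Let $\sigma$ be exponentially distributed with rate $\lambda$ and independent of the noises. For $y\in V$ put $h=U_y(\sigma)-y$ and $h^0=U_y^0(\sigma)-y$. By Lemma \ref{l:short} with $c=0$ we have $\E|U_y(t)-y|^p\lesssim t^{p/2}\|y\|^p$ and $\E\int_0^t\|U_y\|^2\,ds\lesssim t\|y\|^2$ for $t\le1$. By the global bounds these estimates hold for all $t$. Hence
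\begin{equation}\label{eq:step}
\E|h|^p+\E|h^0|^p\lesssim\lambda^{-p/2}\|y\|^p,\qquad\E\|U_y(\sigma)\|^2\lesssim\|y\|^2 .
\end{equation}
As in \cite{CH}, we change the resolvent parameter by means of the identity
\[
\cR_\lambda-\cR_\lambda^0=(I-\lambda\cR_\lambda^0)(\cR_0-\cR_0^0)(I-\lambda\cR_\lambda).
\]
The first factor has norm at most $2$. The last factor maps $y\otimes y$ to $y\otimes y-\E[U_y(\sigma)\otimes U_y(\sigma)]$. So \eqref{eq:step} gives $\|(\cR_\lambda-\cR_\lambda^0)(y\otimes y)\|_1\lesssim D\|y\|^2$. In the same way $|(R_\lambda-R_\lambda^0)y|\lesssim D\|y\|$. Since $\E U_y(\sigma)=\lambda R_\lambda y$ and $\E[U_y(\sigma)\otimes U_y(\sigma)]=\lambda\cR_\lambda(y\otimes y)$, we obtain
\begin{equation}\label{eq:mom}
|\E h-\E h^0|\lesssim\lambda D\|y\|,\qquad\|\E[h\otimes h]-\E[h^0\otimes h^0]\|_1\lesssim\lambda D\|y\|^2 .
\end{equation}

\subsection*{Part 2: finitely many times}
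Let $k\in\N$ and $t_i=iT/k$. Let $\Phi:H^k\to\R$ be a $C^3$ function whose derivatives of orders $1$, $2$ and $3$ have norm at most $1$. Put $\rho=\frac14-\frac1{2p}$. We claim that
\begin{equation}\label{eq:fdd}
\big|\E\Phi(U_x(t_1),\dots,U_x(t_k))-\E\Phi(U_x^0(t_1),\dots,U_x^0(t_k))\big|\lesssim k^4D^{\rho/3}.
\end{equation}

Let $N\in\N$ and $\lambda=kN/T$. Let $0=T_0<T_1<\dots$ be the arrival times of an independent Poisson process of rate $\lambda$. We have $\E T_{iN}=t_i$, and the variance of $T_{iN}$ is at most $T/\lambda$. By Lemma \ref{l:high}, $\E|U_x(t)-U_x(s)|\lesssim|t-s|^{2\rho}$ for all $s,t\ge0$. So replacing each $t_i$ by $T_{iN}$ in \eqref{eq:fdd} costs at most $Ck\lambda^{-\rho}$.

For $0\le j\le kN$ consider the Markov chain that makes its first $j$ steps like $y_i=U_x(T_i)$ and all later steps like $U^0$. We evaluate $\Phi$ at its positions after $N,2N,\dots,kN$ steps. To compare the chains with indices $j$ and $j+1$, condition on $y_0,\dots,y_j$. Let $F(g)$ be the conditional expectation of $\Phi$ if the next position is $y_j+g$ and all later steps follow $U^0$.

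The later positions depend linearly on $g$. The part that depends on $g$ has $p$th moment at most $k^{p/2}|g|^p$ in $H^k$. The second-order Taylor remainder of $\Phi$ at an increment $u$ is at most $\min\{|u|^2,|u|^3\}\le|u|^p$. Therefore
\[
\big|F(g)-F(0)-(F_1,g)-\tfrac12(F_2g,g)\big|\le k^{p/2}|g|^p
\]
for a vector $F_1$ and an operator $F_2$ with $|F_1|\le\sqrt k$ and $\|F_2\|\le k$. By \eqref{eq:step} and \eqref{eq:mom}, the two expectations of $\Phi$ differ by at most
\[
Ck^{3/2}\,\E\big[\lambda D(1+\|y_j\|^2)+\lambda^{-p/2}\|y_j\|^p\big].
\]
For $q\in\{2,p\}$, Lemma \ref{l:high} and the energy estimate give
\[
\sum_{j\ge0}\E\|y_j\|^q=\|x\|^q+\lambda\int_0^\infty\E\|U_x\|^q\,dt\lesssim\lambda .
\]
Summing over $j<kN=\lambda T$, we find that the left-hand side of \eqref{eq:fdd} is at most $Ck^{3/2}(\lambda^2D+\lambda^{-\rho})$. Now take $N=\lceil D^{-1/3}\rceil$, or let $N\to\infty$ if $D=0$. This proves \eqref{eq:fdd}.

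\subsection*{Part 3: paths}
Let $\delta\in(0,1)$. Let $\pi u$ be the piecewise linear path with value $P_mx$ at time $0$ and values $P_mu(t_i)$ at the times $t_1,\dots,t_k$. By \eqref{eq:h2}, \eqref{eq:h3} and the growth of $\mu_m$, there are $k,m\lesssim\delta^{-C_1}$ such that $\E\sup_t|U_x-\pi U_x|\le\delta$, and the same holds for $U_x^0$. Here $C_1$ depends only on $p$ and $\gamma$.

Let $f$ be $1$-Lipschitz on $C([0,T];H)$. Then $f\circ\pi$ is a $1$-Lipschitz function on $\R^{km}$. Convolve it with the centred Gaussian distribution of covariance $\delta^2(km)^{-1}I$. This changes its values by at most $\delta$, and the derivatives of orders $1$, $2$ and $3$ of the result are bounded by $Ckm\delta^{-2}$. By \eqref{eq:fdd},
\[
|\E f(U_x)-\E f(U_x^0)|\lesssim\delta+k^5m\delta^{-2}D^{\rho/3}.
\]
Take for $\delta$ a small power of $D$, or let $\delta\to0$ if $D=0$. By the Kantorovich--Rubinstein theorem there is a coupling with $\E\sup_t|U_x-U_x^0|\lesssim D^{\theta_1}$ for some $\theta_1>0$. Interpolation with the $p$th moment bound \eqref{eq:s1} gives \eqref{eq:rate}.
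\end{proof}

\begin{corollary}\label{c:TK}
Let $(A_n,B_n)$ be linear autonomous pairs of class $(\kappa,0,\Lambda)$, with resolvents $R_0^n$ and $\cR_0^n$. The following are equivalent.
\begin{enumerate}
\item For all $x\in H$ and $T>0$, the solutions converge in law in $C([0,T];H)$.
\item For all $x\in H$, the sequence $R_0^nx$ converges in $H$ and the sequence $\cR_0^n(x\otimes x)$ converges in trace norm.
\end{enumerate}
In that case the limit solves a linear autonomous equation of class $(\kappa,0,\Lambda')$. The distances $D_n$ to this equation tend to $0$, and the convergence has the rate given by \eqref{eq:rate}.
\end{corollary}

\begin{proof}
The maps $x\mapsto R_0^nx$ and $x\mapsto\cR_0^n(x\otimes x)$ are equicontinuous on bounded subsets of $H$, and the unit ball of $V$ is compact in $H$. So under (2) the pairs form a Cauchy sequence for $D$. By \eqref{eq:rate} the laws converge for $x\in V$, and by Lipschitz dependence they converge for $x\in H$.

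Conversely, assume (1). By Theorem \ref{t:main} the limit solves a linear autonomous equation of class $(\kappa,0,\Lambda')$. The $p$th moments are bounded, so the laws converge in the quadratic Wasserstein distance. By Lipschitz dependence and compactness this convergence is uniform on the unit ball of $V$. Now \eqref{eq:conv}, with first $n\to\infty$ and then $T\to\infty$, gives $D_n\to0$. By equicontinuity, (2) follows.
\end{proof}

In Example \ref{ex} the first resolvent does not depend on $\eps$, and it is also the resolvent of the heat equation without noise. The solutions do not converge to those of the heat equation. So the second resolvent cannot be omitted from $D$.

\begin{thebibliography}{99}

\bibitem{BV} S.~Bechtel and M.~Veraar, \emph{An extrapolation result in the variational setting: improved regularity, compactness, and applications to quasilinear systems}, Stoch. Partial Differ. Equ. Anal. Comput. (2025).

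\bibitem{Ben} A.~Bensoussan, \emph{Homogenization of a class of stochastic partial differential equations}, in: Composite Media and Homogenization Theory, Birkh\"auser, 1991.

\bibitem{Cio} I.~Ciotir, \emph{A Trotter-type theorem for nonlinear stochastic equations in variational formulation and homogenization}, Differential Integral Equations \textbf{24} (2011).

\bibitem{CH} S.~Cox and E.~Hausenblas, \emph{A perturbation result for quasi-linear stochastic differential equations in UMD Banach spaces}, arXiv preprint, March 2012.

\bibitem{DPZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{Gal} L.~Galeati, \emph{On the convergence of stochastic transport equations to a deterministic parabolic one}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{8} (2020).

\bibitem{Geh} F.~W.~Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973).

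\bibitem{GT} B.~Gess and J.~M.~T\"olle, \emph{Stability of solutions to stochastic partial differential equations}, J. Differential Equations \textbf{260} (2016).

\bibitem{Ich} N.~Ichihara, \emph{Homogenization for stochastic partial differential equations derived from nonlinear filterings with feedback}, J. Math. Soc. Japan \textbf{57} (2005).

\bibitem{Kha} R.~Z.~Khasminskii, \emph{On the principle of averaging for It\^o's stochastic differential equations}, Kybernetika \textbf{4} (1968).

\bibitem{KR} N.~V.~Krylov and B.~L.~Rozovskii, \emph{Stochastic evolution equations}, J. Soviet Math. \textbf{16} (1981).

\bibitem{Kun} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{KN} M.~Kunze and J.~van Neerven, \emph{Approximating the coefficients in semilinear stochastic partial differential equations}, J. Evol. Equ. \textbf{11} (2011).

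\bibitem{LR} W.~Liu and M.~R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{MT} F.~Murat and L.~Tartar, \emph{$H$-convergence}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.

\bibitem{Spa} S.~Spagnolo, \emph{Sulla convergenza di soluzioni di equazioni paraboliche ed ellittiche}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968).

\bibitem{Sva} N.~Svanstedt, \emph{$G$-convergence of parabolic operators}, Nonlinear Anal. \textbf{36} (1999).

\bibitem{Tro} H.~F.~Trotter, \emph{An elementary proof of the central limit theorem}, Arch. Math. \textbf{10} (1959).

\bibitem{Wou} J.~L.~Woukeng, \emph{Homogenization in algebras with mean value}, arXiv:1207.5397.

\bibitem{ZKO} V.~V.~Zhikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{$G$-convergence of parabolic operators}, Russian Math. Surveys \textbf{36} (1981).

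\end{thebibliography}

\end{document}
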